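\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bI}{\mathbf{I}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[]{Nonlocal degenerate Isaacs operators: optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the sum of the smallest and the largest directional fractional Laplacian of order $2s$. For every $s\in(0,1)$, bounded viscosity solutions with continuous right-hand side are locally of class $C^\beta$ for all $\beta<2s$, and in general they are not of class $C^{2s}$. The estimates are stable as $s\to1$ and hold for the limiting second order equation. We also obtain the optimal regularity up to the boundary and a Liouville theorem.
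\end{abstract}

\maketitle

\section{Introduction and main result}

The regularity theory of Caffarelli and Silvestre \cite{CS} treats fully nonlinear equations whose kernels are comparable to that of the fractional Laplacian. For linear stable operators this comparability is not needed: Ros-Oton and Serra \cite{RS} proved that a bounded right-hand side gives $C^{2s}$ solutions if $s\neq\frac12$, even when the L\'evy measure is singular. Much less is known for nonlinear operators built from singular measures, such as the fractional truncated Laplacians of \cite{BGT}.

Let $N\geq2$. For $s\in(0,1)$ and $\xi\in\Sp$ put
\[
\I_\xi u(x)=C_s\int_0^{\infty}\frac{u(x+\tau\xi)+u(x-\tau\xi)-2u(x)}{\tau^{1+2s}}\,d\tau,\qquad C_s=2(1-s),
\]
and for $s=1$ put $\I_\xi u=\langle D^2u\,\xi,\xi\rangle$. We study the equation
\begin{equation}\label{eq}
\I u:=\inf_{\xi\in\Sp}\I_\xi u+\sup_{\xi\in\Sp}\I_\xi u=f(x)\quad\text{in }\Omega,
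\end{equation}
where $\Omega\subset\R^N$ is a domain and $f\in C(\Omega)$. The operator $\I$ is degenerate, and it is neither convex nor concave. Up to a factor, it is the mid-range fractional Laplacian of \cite{RR}. For $s=1$ it is $\lambda_1(D^2u)+\lambda_N(D^2u)$.

Birindelli, Galise and Sire \cite[Theorem 1.1]{BGS} showed that bounded solutions of \eqref{eq} are H\"older continuous, with some exponent $\alpha(s)\in(0,1)$, when $s$ exceeds a threshold $s_0\in(\frac12,1)$. For $s=1$, H\"older estimates were obtained in \cite{FV,FG}, and Caneti and Ferrari \cite{CF} have recently proved a Lipschitz estimate. Our main theorem removes the threshold and reaches every exponent below the order of the equation.

\begin{theorem}\label{th1}
Let $s\in(0,1]$ and let $u$ be a bounded viscosity solution of \eqref{eq}. Then $u\in C^\beta_{\rm loc}(\Omega)$ for every $\beta<2s$. More precisely, if $0<\beta<2s_*\leq2s$ and $\omega\subset\subset\omega'\subset\subset\Omega$, then
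\[
\|u\|_{C^\beta(\omega)}\leq C\left(\|u\|_{L^\infty(\R^N)}+\|f\|_{L^\infty(\omega')}\right),
\]
where $C$ depends only on $N$, $\beta$, $s_*$ and ${\rm dist}(\omega,\partial\omega')$.
\end{theorem}

Thus solutions are differentiable as soon as $s>\frac12$, and solutions of $\lambda_1(D^2u)+\lambda_N(D^2u)=f$ are $C^{1,\alpha}_{\rm loc}$ for every $\alpha<1$. In contrast with the linear theory, the endpoint exponent fails for every $s\in(0,1)$.

\begin{theorem}\label{th2}
For every $N\geq2$ and $s\in(0,1)$ there are $u\in C_c(\R^N)$ and $f\in C(\R^N)\cap L^\infty(\R^N)$ such that $\I u=f$ in $\R^N$ in the viscosity sense, and $u$ is not of class $C^{2s}$ in any neighborhood of the origin.
\end{theorem}

We do not decide whether $C^{2s}$ regularity is restored when $f$ is smoother.

Theorem \ref{th1} is not proved by the Ishii--Lions method of \cite{BGS}. An average over directions reduces the estimate with a \emph{small} exponent to a theorem of Schwab and Silvestre \cite{SS}. The main work is to raise the exponent to $2s$. Increments of a solution satisfy only degenerate inequalities, so the usual bootstrap is not available. We use instead the following formal observation. If $\I u=0$, and $\xi$, $\eta$ are a maximizing and a minimizing direction at $x$, then $M=\sup_\zeta\I_\zeta u=-\inf_\zeta\I_\zeta u$ satisfies
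\[
(\I_\eta+\I_\xi)M(x)\geq\I_\eta\I_\xi u(x)-\I_\xi\I_\eta u(x)=0 .
\]
So $M$ is a subsolution of the linearized equation. Collins \cite{Co} used the same mechanism for uniformly elliptic second order operators of the form ``convex $+$ concave''. Here the linearized operator sees only two directions, and no Harnack inequality is available for it. We replace that tool by a Bernstein argument for a regularized equation (see \cite{CDV} for Bernstein's technique in the nonlocal setting). This classifies entire solutions, and a blow-up in the manner of \cite{Se,RS} concludes the proof.

\medskip

We next consider the Dirichlet problem
\begin{equation}\label{dir}
\I u=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega,
\end{equation}
with $f\in C(\Omega)\cap L^\infty(\Omega)$. In \cite[Theorem 1.2]{BGS} solutions are shown to be H\"older continuous up to the boundary when $s>s_0$ and $\Omega$ is $C^2$.

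\begin{theorem}\label{th3}
Let $s\in(0,1)$ and let $\Omega$ be a bounded domain satisfying a uniform exterior ball condition. If $u\in C(\R^N)$ is a viscosity solution of \eqref{dir}, then
\[
\|u\|_{C^{s}(\R^N)}\leq C(N,s,\Omega)\|f\|_{L^\infty(\Omega)}.
\]
The exponent $s$ cannot be improved, even if $\Omega$ is a ball and $f$ is constant.
\end{theorem}

Finally, we extend the Liouville theorem \cite[Theorem 1.3]{BGS}, which concerns bounded solutions and $s>s_0$.

\begin{theorem}\label{th4}
Let $s\in(0,1]$ and let $u\in C(\R^N)$ be a viscosity solution of $\I u=0$ in $\R^N$. If $|u(x)|\leq C(1+|x|)^\beta$ for some $\beta\in(0,2s)$, then $u$ is affine. In particular, $u$ is constant if $\beta<1$.
\end{theorem}

\noindent\textbf{Notations.} We write $C^\beta=C^{0,\beta}$ for $\beta\leq1$ and $C^\beta=C^{1,\beta-1}$ for $1<\beta<2$. The rotation invariant probability measure on $\Sp$ is $\sigma$, and $\|\cdot\|$ is the supremum norm. We set
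\[
\delta(u,x,h)=u(x+h)+u(x-h)-2u(x).
\]
We fix an even function $0\leq\rho\in C_c^\infty(B_1)$ with integral one, and put $\rho_r=r^{-N}\rho(\cdot/r)$.

\section{Preliminaries}

We work with Borel functions $u:\R^N\to\R$, continuous in $\Omega$, such that $|\delta(u,x,h)|\leq C(1+|h|)^\beta$ for some $\beta<2s$, locally uniformly in $x\in\Omega$. Such a function satisfies $\I u\geq f$ in the viscosity sense if the following holds. Whenever $\varphi\in C^2(\overline{B_r(x)})$ touches $u$ from above at $x$ in $B_r(x)\subset\Omega$, the function $\psi$ equal to $\varphi$ in $B_r(x)$ and to $u$ elsewhere satisfies $\I\psi(x)\geq f(x)$. It is enough to check this for small $r$. The reverse inequality is defined symmetrically, and $|\I u|\leq K$ means that $\I u\geq-K$ and $\I u\leq K$.

The operator $\I$ is odd and positively homogeneous, and adding an affine function to $u$ does not change the equation. We shall use two further standard facts, in which $\beta<2s_*\leq 2s$.

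\smallskip
\emph{Cut-off.} Suppose that $|\I u|\leq K$ in an open set $D$, that $\tilde u=u$ in an $r$-neighborhood of $D$, and that $|\delta(u-\tilde u,x,h)|\leq A(1+|h|)^\beta$ for $x\in D$. Then $|\I\tilde u|\leq K+C(r,\beta,s_*)A$ in $D$. Indeed, only the part $\tau\geq r$ of each integral is affected.

\smallskip
\emph{Stability.} Suppose that $s_n\to s$, that continuous functions $u_n$ converge to $u$ locally uniformly in $\R^N$, and that on each compact set of points $x$ we have $|\delta(u_n,x,h)|\leq C(1+|h|)^\beta$ for all large $n$. Then viscosity inequalities of order $2s_n$ for $u_n$, with locally uniformly convergent right-hand sides, pass to the limit. The usual proof (see \cite{CS}) applies: the part $\tau<r$ of the integrals involves only the test function, and the part $\tau>r$ converges uniformly in $\xi$, to zero if $s=1$.

\smallskip
Since $\rho_r$ is even and $D^2\rho_r$ is even with integral zero, we also have
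\begin{equation}\label{moll}
\begin{split}
(u*\rho_r-u)(x)&=\tfrac12\int\delta(u,x,h)\rho_r(h)\,dh,\\
D^2(u*\rho_r)(x)&=\tfrac12\int\delta(u,x,h)D^2\rho_r(h)\,dh.
\end{split}
\end{equation}

The next lemma will provide compactness. Its second order version is in \cite{FV}.

\begin{lemma}\label{holder}
Let $0<s_*\leq s\leq1$. There are $\alpha,C>0$, depending only on $N$ and $s_*$, such that every bounded $u\in C(\R^N)$ with $|\I u|\leq K$ in $B_1$ satisfies
\begin{equation}\label{ks}
\|u\|_{C^\alpha(B_{1/2})}\leq C(\|u\|+K).
\end{equation}
\end{lemma}

\begin{proof}
An average lies between the infimum and the supremum. Hence, for every test function $\psi$ as above,
\begin{equation}\label{avg}
\inf_\xi\I_\xi\psi+\int\I_\xi\psi\,d\sigma\leq\I\psi\leq\sup_\xi\I_\xi\psi+\int\I_\xi\psi\,d\sigma .
\end{equation}
If $s=1$, the middle term therefore lies between two Pucci operators, and \eqref{ks} is the Krylov--Safonov estimate \cite[Chapter 4]{CC}.

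For $s<1$ we use the following stationary case of \cite[Theorem 7.1]{SS}. Let $\mathcal M^+$ and $\mathcal M^-$ be the supremum and the infimum of the operators $\int\delta(u,x,h)\mathcal K(h)\,dh$ over all even kernels with
\[
\mathcal K(h)\geq c_0(1-s)|h|^{-N-2s},\qquad\int_{B_{2r}\setminus B_r}\mathcal K\leq C_0(1-s)r^{-2s}\quad\forall r>0.
\]
If $u$ is bounded, and $\mathcal M^+u\geq-K$ and $\mathcal M^-u\leq K$ in $B_1$ in the viscosity sense, then \eqref{ks} holds with constants depending only on $N,s_*,c_0,C_0$.

Now $\xi\mapsto\I_\xi\psi(x)$ is even and continuous. So the two outer terms in \eqref{avg} are the infimum and the supremum of $\int\I_\xi\psi\,(1+p)\,d\sigma$ over even continuous probability densities $p$. These operators have kernels
\[
c_N(1-s)\big(1+p(h/|h|)\big)|h|^{-N-2s},
\]
which belong to the above class with dimensional constants $c_0,C_0$.
\end{proof}

\section{Proof of the interior regularity}

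The core of the proof is the following rigidity statement.

\begin{proposition}\label{rigid}
Let $s\in(0,1]$ and $0<\alpha\leq\beta<2s$. Let $u\in C(\R^N)$ be a viscosity solution of $\I u=0$ in $\R^N$ such that
\[
|\delta(u,x,h)|\leq C(|h|^\alpha+|h|^\beta)\qquad\forall x,h\in\R^N.
\]
Then $u$ is affine.
\end{proposition}

We shall solve a regularized equation whose solution stays close to $u$, and show that this solution is almost $s$-harmonic.

\subsection{The regularized equation}
Fix $r\in(0,1)$ and put
\[
g=u*\rho_r*\rho_r,\qquad U=u-g,\qquad\eta=\|U\|.
\]
By \eqref{moll}, $\eta\leq Cr^\alpha$ with $C$ independent of $r$. In the rest of the proof of Proposition \ref{rigid}, constants may depend on $u,r,s,\alpha,\beta,N$. They do not depend on the parameters $\lambda,\eps,\kappa\in(0,1)$ introduced below, unless a subscript says so.

By \eqref{moll} again, the derivatives of $g$ of order at least two are bounded, and
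\begin{equation}\label{g1}
|D_x^j\delta(g,x,h)|\leq C\min\{|h|^2,|h|^\beta\},\qquad j=0,1,2.
\end{equation}
Moreover,
\begin{equation}\label{g2}
|\nabla g(x+h)-\nabla g(x)|\leq C|h|^{\beta/2}.
\end{equation}
This is clear for $|h|\leq1$. For $|h|>1$, take $e\in\Sp$, $t=|h|^{\beta/2}$ and $z=x+\frac{h+te}2$. Taylor's formula gives
\[
te\cdot\big(\nabla g(x+h)-\nabla g(x)\big)=\delta\big(g,z,\tfrac{h+te}2\big)-\delta\big(g,z,\tfrac{h-te}2\big)+O(t^2)=O(|h|^\beta),
\]
which proves \eqref{g2}.

We replace $\I_\xi$ by the operator $J_\xi\varphi(x)=\int_0^\infty\delta(\varphi,x,\tau\xi)k(\tau)\,d\tau$ with the integrable kernel
\[
k(\tau)=C_s\max\{\tau,\eps\}^{-1-2s}\quad\text{if }s<1,\qquad k=3\eps^{-3}\mathbf 1_{(0,\eps)}\quad\text{if }s=1.
\]
We write $J\varphi(x)$ for the function $\xi\mapsto J_\xi\varphi(x)$. By \eqref{g1}, $J_\xi g$ and its first two derivatives in $x$ are bounded by a constant $K_0$ independent of $\xi$ and $\eps$.

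We replace the maximum of $a\in C(\Sp)$ by
\[
\Phi(a)=\kappa\log\int e^{a/\kappa}\,d\sigma .
\]
The functional $\Phi$ is smooth, and its derivative at $a$ is the probability measure $dp_a=e^{(a-\Phi(a))/\kappa}d\sigma$. By Jensen's inequality,
\begin{equation}\label{convex}
\Phi(b)\geq\Phi(a)+\int(b-a)\,dp_a,\qquad\text{and so}\qquad\int a\,d\sigma\leq\Phi(a)\leq\int a\,dp_a .
\end{equation}
As $\kappa\to0$, $\Phi(a)\to\max a$ uniformly on equicontinuous families. The regularized equation is
\begin{equation}\label{reg}
\lambda w=\Phi(Jv)-\Phi(-Jv)\quad\text{in }\R^N,\qquad v=g+w .
\end{equation}

\begin{lemma}\label{exist}
Equation \eqref{reg} has a unique bounded continuous solution $w$. It is of class $C^1$, and $\|w\|,\|\nabla w\|\leq2K_0/\lambda$. For a suitable choice of $\kappa=\kappa(\lambda,\eps)$,
\begin{equation}\label{almost}
\big|\lambda w-\min_\xi J_\xi v-\max_\xi J_\xi v\big|\leq\eps\quad\text{in }\R^N.
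\end{equation}
\end{lemma}

\begin{proof}
Let $m=\int k$ and $A_\xi w=J_\xi w+2mw$. Then $A_\xi$ is the convolution with a positive measure of mass $2m$. Since $\Phi(a+c)=\Phi(a)+c$ for constants $c$, equation \eqref{reg} reads
\[
w=\mathcal Tw:=\frac{\Phi(Aw+Jg)-\Phi(-Aw-Jg)}{\lambda+4m}.
\]
The map $\mathcal T$ is a contraction for the supremum norm, with constant $q=4m/(\lambda+4m)$. The iterates $w_j=\mathcal T^j0$ are $C^2$ and satisfy
\[
\|D^iw_{j+1}\|\leq q\|D^iw_j\|+\frac{2K_0}{\lambda+4m},\qquad i=0,1.
\]
Hence $\|w_j\|,\|\nabla w_j\|\leq2K_0/\lambda$. Differentiating once more and using this bound, we get $\|D^2w_{j+1}\|\leq q\|D^2w_j\|+C_{\lambda,\eps,\kappa}$. So the iterates are bounded in $C^2$, and their limit is $C^1$.

Next, $|\delta(v,x,h)|\leq C_\lambda(1+|h|)^\beta$ and $|\nabla_h\delta(v,x,h)|\leq C_\lambda(1+|h|)$. Thus, for fixed $\lambda$ and $\eps$, the functions $Jv(x)$ are equicontinuous on $\Sp$, uniformly in $x$ and $\kappa$. This gives \eqref{almost} for small $\kappa$.
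\end{proof}

From now on $\kappa=\kappa(\lambda,\eps)$, and we write $w_{\lambda,\eps}$ when the parameters matter. By uniqueness, replacing $u$ by $-u$ changes $w$ into $-w$. For each $\lambda$ we fix a locally uniform limit $w_\lambda$ of $w_{\lambda,\eps}$ along a sequence $\eps\to0$.

\begin{lemma}\label{close}
We have $\|w_\lambda-U\|\leq\eta$. If $s<1$, then also $\limsup_{\eps\to0}\|w_{\lambda,\eps}-U\|\leq\eta$.
\end{lemma}

\begin{proof}
By symmetry it suffices to bound $U-w$ from above, where $w=w_{\lambda,\eps}$ if $s<1$ and $w=w_\lambda$ if $s=1$. Let $\Psi_0(x)=(1+|x|^2)^{s/2}$ and $\vartheta,\zeta\in(0,1)$. Let $(\bar x,\bar y)$ be a maximum point of
\[
U(x)-w(y)-\frac{|x-y|^2}{\vartheta}-\zeta\Psi_0(x).
\]
Since $w$ is Lipschitz, $|\bar x-\bar y|\leq C_\lambda\vartheta$. For every $x$ we have
\begin{equation}\label{cmp}
U(x)-w(x)-\zeta\Psi_0(x)\leq\eta-w(\bar y),
\end{equation}
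so we need a lower bound for $w(\bar y)$.

Let $s<1$. Comparing $(\bar x,\bar y)$ with $(\bar x\pm h,\bar y\pm h)$ and with $(\bar x,\bar y\pm h)$, we find
\[
\delta(U,\bar x,h)\leq\delta(w,\bar y,h)+\zeta\delta(\Psi_0,\bar x,h),\qquad\delta(w,\bar y,h)\geq-2|h|^2/\vartheta .
\]
Up to a constant, $g+|\cdot-\bar y|^2/\vartheta+\zeta\Psi_0$ touches $u$ from above at $\bar x$. Let $\psi$ be the corresponding test function on $B_\eps(\bar x)$. Using the first inequality for $\tau>\eps$ and the second for $\tau<\eps$, we obtain
\[
\I_\xi\psi(\bar x)\leq\I_\xi g(\bar x)+J_\xi w(\bar y)+4\eps^{2-2s}/\vartheta+C\zeta\qquad\forall\xi\in\Sp.
\]
By \eqref{g1}, $|\I_\xi g(\bar x)-J_\xi g(\bar y)|\leq C|\bar x-\bar y|+C\eps^{2-2s}$. Therefore \eqref{almost} gives
\[
0\leq\I\psi(\bar x)\leq\lambda w(\bar y)+C_\lambda\big(\eps^{2-2s}/\vartheta+\vartheta+\zeta+\eps\big).
\]
We insert this in \eqref{cmp}, let $\zeta\to0$ and take $\vartheta=\eps^{1-s}$. This proves both assertions.

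Let $s=1$. As in \cite{BS}, $g+w_\lambda$ is a viscosity solution of $\I(g+w_\lambda)=\lambda w_\lambda$. Indeed, $J_\xi\varphi\to\langle D^2\varphi\,\xi,\xi\rangle$ uniformly in $\xi$ and locally uniformly in $x$ for $\varphi\in C^2$, so \eqref{almost} passes to the limit at strict contact points. Write $F=\lambda_1+\lambda_N$. The theorem of sums \cite[Theorem 3.2]{CIL} gives matrices $X\leq Y$ with
\[
F\big(X+\zeta D^2\Psi_0(\bar x)+D^2g(\bar x)\big)\geq0,\qquad F\big(Y+D^2g(\bar y)\big)\leq\lambda w(\bar y).
\]
Since $D^2g$ is Lipschitz, $w(\bar y)\geq-C_\lambda(\vartheta+\zeta)$. We conclude from \eqref{cmp} by letting $\zeta,\vartheta\to0$.
\end{proof}

\subsection{The Bernstein estimate}

\begin{lemma}\label{bern}
There is $\theta>0$ such that, for all small $\lambda$ and all $\eps<\eps_0(\lambda)$,
\[
\Big|\int J_\xi v(x)\,d\sigma(\xi)\Big|\leq C\lambda^\theta\qquad\forall x\in\R^N.
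\]
\end{lemma}

\begin{proof}
Put $M=\Phi(Jv)$ and $\widetilde M=\Phi(-Jv)$. These are bounded continuous functions, and $M-\widetilde M=\lambda w$. By \eqref{convex} and symmetry, it suffices to prove that $M\leq C\lambda^\theta$.

For each fixed $x$, consider the translation invariant operators
\[
P_x=\int J_\xi\,dp_{Jv(x)}(\xi),\qquad Q_x=\int J_\xi\,dp_{-Jv(x)}(\xi).
\]
The linearized operator is $L\varphi(x)=(P_x\varphi)(x)+(Q_x\varphi)(x)$. Note that $L\varphi\leq0$ at a global maximum point of $\varphi$.

\smallskip
\emph{Step 1: $M$ is a subsolution.} Fix $x$. By \eqref{convex}, both $M-P_xv$ and $\widetilde M+Q_xv$ have a global minimum at $x$. The operators $P_x$ and $Q_x$ commute on $v$ by Fubini's theorem, because $\int(1+\tau)^\beta k\,d\tau<\infty$. Hence, at the point $x$,
\[
Q_xM\geq Q_xP_xv=P_xQ_xv\geq-P_x\widetilde M .
\]
It follows that $LM\geq P_x(M-\widetilde M)=\lambda(P_xv-P_xg)$ at $x$. By \eqref{convex}, $P_xv(x)\geq M(x)$. Thus
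\begin{equation}\label{s1}
(L-\lambda)M\geq-\lambda K_0\quad\text{in }\R^N.
\end{equation}

\emph{Step 2: the gradient.} Fix $x_0\in\R^N$ and put $V=\nabla v-\nabla g(x_0)$ and $G=\nabla g-\nabla g(x_0)$. Differentiating \eqref{reg} gives $LV=\lambda(V-G)$. We have $L|V|^2=2V\cdot LV+\Gamma$, where
\[
\Gamma(x)=\int\!\!\int_0^\infty\sum_\pm|V(x\pm\tau\xi)-V(x)|^2\,k(\tau)\,d\tau\;d\big(p_{Jv(x)}+p_{-Jv(x)}\big)(\xi).
\]
All these integrals converge, since $|V|^2\leq C_\lambda(1+|x-x_0|)^\beta$ by \eqref{g2}. From $2V\cdot(V-G)\geq|V|^2-|G|^2$ we get
\begin{equation}\label{s2}
(L-\lambda)|V|^2\geq\Gamma-\lambda|G|^2 .
\end{equation}

\emph{Step 3: $\Gamma$ controls $M$.} We claim that, for $\eps<\eps_0(\lambda)$,
\begin{equation}\label{s3}
M\leq C\big(T^{1-s}\sqrt\Gamma+T^{\beta-2s}\big)\qquad\forall T\geq1.
\end{equation}
Let $\bar k(t)=\int_t^\infty k$. If $s<1$, then $\bar k(t)^2/k(t)\leq C\max\{t,\eps\}^{1-2s}$. If $s=1$, then $\bar k^2/k\leq3/\eps$ on $(0,\eps)$, and we read this quotient as zero elsewhere. In both cases $\int_0^T\bar k^2/k\leq CT^{2-2s}$. Since
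\[
\delta(v,x,\tau\xi)=\int_0^\tau\big(V(x+t\xi)-V(x-t\xi)\big)\cdot\xi\,dt,
\]
the Cauchy--Schwarz inequality yields
\begin{align*}
\int_0^T\delta(v,x,\tau\xi)k(\tau)\,d\tau&\leq\int_0^T|V(x+t\xi)-V(x-t\xi)|\,\bar k(t)\,dt\\
&\leq CT^{1-s}\Big(\int_0^\infty\sum_\pm|V(x\pm t\xi)-V(x)|^2k(t)\,dt\Big)^{1/2}.
\end{align*}
The integral over $\tau>T$ vanishes if $s=1$. If $s<1$, Lemma \ref{close} gives $\|w\|\leq2\eta+1$ for $\eps<\eps_0(\lambda)$. Then $|\delta(v,x,\tau\xi)|\leq C\tau^\beta$ for $\tau\geq1$, and that integral is at most $CT^{\beta-2s}$. Integrating against $p_{Jv(x)}$ and using $M(x)\leq P_xv(x)$, we obtain \eqref{s3}.

\smallskip
\emph{Step 4: the maximum principle.} Fix $\gamma\in(\beta,2s)$. For $R\geq1$ let $\Psi(x)=(R^2+|x-x_0|^2)^{\gamma/2}$. Since $|\delta(\Psi,x,h)|\leq C\min\{R^{\gamma-2}|h|^2,|h|^\gamma\}$, we have
\[
|L\Psi|\leq C_1R^{\gamma-2s}\leq C_1R^{-2s}\Psi .
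\]
For small $\lambda$ define $R$ by $\lambda=2C_1R^{-2s}$, so that $(L-\lambda)\Psi\leq-\lambda\Psi/2$. By \eqref{g2}, $|G|^2\leq C_2\Psi$. Hence, by \eqref{s2}, the function $H=|V|^2-2C_2\Psi$ satisfies
\[
(L-\lambda)H\geq\Gamma\geq0 .
\]
As $H\to-\infty$ at infinity, evaluation at a maximum point shows that $H\leq0$.

Now let $A=R^{-s-\gamma/2}$, $Z=M+AH$ and $T=R^{(2s-\gamma)/4}$. By \eqref{s1},
\[
(L-\lambda)Z\geq A\Gamma-\lambda K_0 .
\]
The function $Z$ attains its maximum at some point $\bar x$. If $Z(\bar x)>0$, then $\Gamma(\bar x)\leq\lambda K_0/A=CT^{-2}$, and \eqref{s3} gives
\[
Z(\bar x)\leq M(\bar x)\leq C(T^{-s}+T^{\beta-2s}).
\]
So this upper bound for $Z(\bar x)$ holds in every case. Finally,
\[
M(x_0)=Z(x_0)-AH(x_0)\leq Z(\bar x)+2C_2AR^\gamma\leq C\big(T^{-s}+T^{\beta-2s}+T^{-2}\big).
\]
The constants do not depend on $x_0$, and $T$ is a constant times a negative power of $\lambda$. The lemma follows.
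\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Fix $h\in\R^N$ and $t>0$, and put
\[
z_\lambda=\delta(g+w_\lambda,\cdot,h)*\rho_t .
\]
By Lemma \ref{close}, $\|z_\lambda-\delta(u,\cdot,h)*\rho_t\|\leq4\eta$. The same lemma shows that $\delta(g+w_\lambda,\cdot,h)$ is bounded independently of $\lambda$, so the same holds for $z_\lambda$ and each of its derivatives.

The operators $J_\xi$ commute with translations and convolutions. We may therefore apply Lemma \ref{bern} to $\delta(g+w_{\lambda,\eps},\cdot,h)*\rho_t$ and let $\eps\to0$. This gives
\[
\Big|\int\I_\xi z_\lambda\,d\sigma(\xi)\Big|\leq C\lambda^\theta .
\]
The operator on the left is a nonzero multiple of $(-\Delta)^s$. Thus, along a sequence $\lambda\to0$, $z_\lambda$ converges to a bounded smooth solution of $(-\Delta)^sz=0$ in $\R^N$. By the classical Liouville theorem, $z$ is constant.

Consequently the oscillation of $\delta(u,\cdot,h)*\rho_t$ is at most $8\eta$. We let $r\to0$, so that $\eta\to0$, and then let $t\to0$. We find that $\delta(u,x,h)=c(h)$ does not depend on $x$. Then $\delta(u,x,nh)=n^2c(h)$ for all $n\in\mathbb N$, and $\beta<2$ forces $c(h)=0$. A continuous function with vanishing second differences is affine.
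\end{proof}

\subsection{Blow-up}

\begin{proposition}\label{second}
Let $0<\beta<2s_*\leq2s\leq2$. If $u\in C(\R^N)$, $\|u\|\leq1$ and $|\I u|\leq1$ in $B_1$, then
\[
|\delta(u,x,h)|\leq C(N,\beta,s_*)|h|^\beta\qquad\forall x\in B_{1/2},\ h\in\R^N.
\]
\end{proposition}

\begin{proof}
For $r>0$ put
\[
\Theta(u,r)=\sup_{x\in B_1,\ h\in\R^N}\frac{(1-|x|)^\beta\,|\delta(u,x,h)|}{\max\{|h|,r\}^\beta}.
\]
This quantity is finite and nonincreasing in $r$. We must bound it independently of $u$, $s$ and $r$.

Suppose that $\Theta_n=\Theta(u_n,r_n')\to\infty$, for functions $u_n$ as in the statement with $s=s_n\in[s_*,1]$. Choose $x_n,h_n$ at which the quotient is at least $\Theta_n/2$, and set
\[
r_n=\max\{|h_n|,r_n'\},\qquad R_n=\frac{1-|x_n|}{r_n},\qquad v_n(x)=\frac{R_n^\beta}{\Theta_n}\,u_n(x_n+r_nx).
\]
Since $\Theta_n/2\leq4R_n^\beta$, we have $R_n\to\infty$ and $r_n\to0$. Since $\Theta(u_n,r_n)\leq\Theta_n$, for $x\in B_{R_n/2}$ and all $h$ we have
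\begin{equation}\label{bu}
|\delta(v_n,x,h)|\leq2^\beta\max\{|h|,1\}^\beta,\qquad|\I v_n|\leq\frac{r_n^{2s_n-\beta}}{\Theta_n}\to0 .
\end{equation}
Moreover $|\delta(v_n,0,h_n/r_n)|\geq\frac12$ and $|h_n/r_n|\leq1$.

For $|z|\leq R_n/2-4$ let $\ell_{n,z}$ be the first order Taylor polynomial of $v_n*\rho$ at $z$. By \eqref{moll} and \eqref{bu},
\[
|v_n(x)-\ell_{n,z}(x)|\leq C(1+|x-z|^2)\qquad\text{in }B_{R_n/2}.
\]
Multiply $v_n-\ell_{n,z}$ by a cut-off function equal to $1$ in $B_2(z)$ and supported in $B_3(z)$. The cut-off property and Lemma \ref{holder} give
\[
\|v_n-\ell_{n,z}\|_{C^\alpha(B_{1/2}(z))}\leq C,
\]
with $C$ independent of $n$ and $z$. We may assume that $\alpha\leq\beta$.

Hence, along a subsequence, $s_n\to s\in[s_*,1]$, $h_n/r_n\to\bar h$, and $v_n-\ell_{n,0}$ converges locally uniformly to a function $v$. The limit satisfies $|\delta(v,x,h)|\leq C(|h|^\alpha+|h|^\beta)$ for all $x,h$, and by stability $\I v=0$ in $\R^N$. Proposition \ref{rigid} shows that $v$ is affine. This contradicts $|\delta(v,0,\bar h)|\geq\frac12$.
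\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We may assume that $\beta\neq1$, increasing it slightly if necessary. After a cut-off, a rescaling and a normalization, it suffices to bound $\|u\|_{C^\beta(B_{1/4})}$ for $u$ as in Proposition \ref{second}. By that proposition and \eqref{moll}, in $B_{1/2}$ we have
\[
|u-u*\rho_r|\leq Cr^\beta,\qquad|D^2(u*\rho_r)|\leq Cr^{\beta-2}.
\]
Thus $u=u*\rho+\sum_{j\geq0}u_j$, where $u_j=u*\rho_{2^{-j-1}}-u*\rho_{2^{-j}}$. By interpolation, $|D^iu_j|\leq C2^{j(i-\beta)}$ in $B_{1/4}$ for $i=0,1,2$. To estimate an increment of length $|h|$, of $u$ if $\beta<1$ and of $\nabla u$ if $\beta>1$, we split the sum at $2^{-j}\approx|h|$. The two geometric series give the $C^\beta$ bound.
\end{proof}

\section{Failure of the endpoint estimate}

The idea is to force both extremal directions to be almost orthogonal to $e_1$. An oscillation in the variable $x_1$ is then almost invisible to $\I$.

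Let $s<1$. For $\phi\in C_c^\infty(\R^N)$, let $\bI\phi(x)\in C(\Sp)$ be the function $\xi\mapsto\I_\xi\phi(x)$. It depends continuously on $x$ and tends to zero as $|x|\to\infty$. We have $\I\phi=F(\bI\phi)$, where $F(a)=\min a+\max a$ is $2$-Lipschitz.

Put $\psi^{(r)}(x)=r^{2s}\psi(x/r)$, so that $\bI\psi^{(r)}(x)=\bI\psi(x/r)$. For $\phi,\psi\in C_c^\infty(\R^N)$, uniformly as $r\to0$,
\begin{equation}\label{glue}
\bI(\phi+\psi^{(r)})(x)=
\begin{cases}
\bI\phi(x)+o(1)&\text{if }|x|\geq\sqrt r,\\
\bI\phi(0)+\bI\psi(x/r)+o(1)&\text{if }|x|\leq\sqrt r.
\end{cases}
\end{equation}

\begin{lemma}\label{back}
Let $a\in C^\infty(\Sp)$ be even with $F(a)=0$, and let $\eps>0$. There is $\phi\in C_c^\infty(\R^N)$ such that $\bI\phi(0)=a$ and $\|\I\phi\|\leq\eps$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(0,\infty)$ with $2C_s\int_0^\infty\chi(\tau)\tau^{-1-2s}d\tau=1$, and let $\psi(x)=\chi(|x|)a(x/|x|)$. Then $\bI\psi(0)=a$. Put $B=1+\sup_y\|\bI\psi(y)\|$.

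Fix $n\in\mathbb N$, and define $\phi_0=0$ and $\phi_j=\phi_{j-1}+\frac1n\psi^{(r_j)}$ for $j\leq n$. Then $\bI\phi_j(0)=\frac jna$. Since $F(a)=0$, we have $|F(\frac{j-1}na+\frac1n\bI\psi(y))|\leq2B/n$ for all $y$. By \eqref{glue}, we can choose the $r_j$ successively so small that
\[
\|\I\phi_j\|\leq\max\{\|\I\phi_{j-1}\|,2B/n\}+B/n^2 .
\]
Hence $\|\I\phi_n\|\leq3B/n$, and we take $\phi=\phi_n$ with $n$ large.
\end{proof}

\begin{lemma}\label{block}
For every $\eps>0$ there are $b\in C_c^\infty(\R^N)$ and $h\neq0$ such that $\|\I b\|\leq\eps$ and $\delta(b,0,h)\geq|h|^{2s}$.
\end{lemma}

\begin{proof}
Fix $W\in C_c^\infty(\R^N)$ with $\delta(W,0,e_1)=2$, and put $B=\sup_y\|\bI W(y)\|$. For $\theta\in(0,\frac12)$ let $\psi(x)=W(x_1,\theta x')$, where $x=(x_1,x')$. A change of variable gives
\[
|\I_\xi\psi|\leq B(\xi_1^2+\theta^2|\xi'|^2)^s .
\]
So $|\I_\xi\psi|\leq B$ for all $\xi$, and $|\I_\xi\psi|\leq B(2\theta^2)^s$ in the band $\{|\xi_1|<\theta\}$.

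Since $N\geq2$, there is a smooth even function $a$, supported in this band, with $\max a=-\min a=B$. For every $y$, the maximum and the minimum of $a+\bI\psi(y)$ are within $B(2\theta^2)^s$ of $B$ and $-B$, respectively. Hence $|F(a+\bI\psi(y))|\leq\eps/2$ if $\theta$ is small.

By Lemma \ref{back}, choose $\phi$ with $\bI\phi(0)=a$ and $\|\I\phi\|\leq\eps/2$. Put $b=\phi+\psi^{(r)}$ and $h=re_1$. For small $r$, \eqref{glue} gives $\|\I b\|\leq\eps$, while $\delta(b,0,h)=2r^{2s}+O(r^2)\geq r^{2s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemma \ref{block} and homogeneity, for each $j\geq1$ there are $\tilde b_j\in C_c^\infty(\R^N)$ and $h_j\neq0$ with $\|\I\tilde b_j\|\leq2^{-j-1}$ and $\delta(\tilde b_j,0,h_j)\geq j|h_j|^{2s}$. Put
\[
b_j(x)=\tilde b_j(x-z_j)-\tilde b_j(-x-z_j).
\]
For every $x$, one of the points $\pm x-z_j$ has norm at least $|z_j|$. So, if $|z_j|$ is large, the odd function $b_j$ satisfies
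\[
\|\I b_j\|\leq2^{-j},\qquad\delta(b_j,z_j,h_j)\geq j|h_j|^{2s}.
\]
We may also assume that the annulus $D_j=\{|z_j|/2<|x|<2|z_j|\}$ contains the support of $b_j$ and the points $z_j\pm h_j$.

Let $u_n=\sum_{j\leq n}b_j^{(r_j)}$. Each $u_n$ is odd, so $\bI u_n(0)=0$. By \eqref{glue}, we can choose the $r_n$ successively so small that the annuli $r_nD_n$ are disjoint and shrink to the origin, and
\[
\|u_n-u_{n-1}\|\leq2^{-n},\qquad\|\I u_n-\I u_{n-1}\|\leq2^{1-n}.
\]
Then $u_n\to u\in C_c(\R^N)$ and $\I u_n\to f$ uniformly, with $f$ bounded and continuous. By stability, $\I u=f$ in $\R^N$. On the other hand,
\[
\delta(u,r_jz_j,r_jh_j)\geq j|r_jh_j|^{2s},\qquad r_jz_j\to0,\quad r_jh_j\to0 .
\]
Hence $u$ is not $C^{2s}$ near the origin.
\end{proof}

\section{Proof of the global regularity}

Let $s<1$. We use two one-dimensional facts. The first is that, for $\gamma\in(0,2s)$, the number
\[
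l(\gamma)=\int_0^\infty\frac{(1+\tau)^\gamma+(1-\tau)_+^\gamma-2}{\tau^{1+2s}}\,d\tau
\]
has the sign of $\gamma-s$; see \cite[Lemma 2.3]{BGS}. The second is that the fractional Laplacian of $t\mapsto(a^2-t^2)_+^s$ equals, in $(-a,a)$, a positive constant independent of $a$; see \cite{Ge}. Applied on each chord of a ball, the second fact gives
\begin{equation}\label{torsion}
\I(R^2-|x|^2)_+^s=-c_s<0\quad\text{in }B_R .
\end{equation}

The next barrier combines two powers of the distance, as is customary for stable operators (see e.g. \cite{RS}).

\begin{lemma}\label{barrier}
Let $D(x)=(|x|-1)_+$ and $\varphi=D^s-\frac12\min\{D,1\}^{3s/2}$. Then $\frac12D^s\leq\varphi\leq D^s$, and there is $\mu>0$ such that $\I\varphi\leq-1$ in $\{0<D<\mu\}$.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $t=D(x)\in(0,\frac12)$, $\nu=x/|x|$ and $\ell(y)=t+\nu\cdot y$. Then
\[
\ell(y)_+\leq D(x+y)\leq(\ell(y)+|y|^2)_+,\qquad\I_\xi(\ell_+^\gamma)(0)=C_s\,l(\gamma)\,|\nu\cdot\xi|^{2s}t^{\gamma-2s}.
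\]
The lower bound for $D$ is an equality at $y=0$. Hence $\I_\xi D^{3s/2}(x)\geq c|\nu\cdot\xi|^{2s}t^{-s/2}$ with $c>0$. Truncating $D$ at height $1$ changes this quantity by a bounded amount.

Next,
\[
0\leq D^s(x+y)-\ell(y)_+^s\leq
\begin{cases}
Ct^{s-1}|y|^2&\text{if }|y|\leq t/2,\\
|y|^{2s}&\text{if }t/2<|y|\leq1,\\
C|y|^s&\text{if }|y|>1.
\end{cases}
\]
Since $l(s)=0$, it follows that $\I_\xi D^s(x)\leq C|\log t|$ for all $\xi$. Therefore
\[
\I\varphi(x)\leq\sup_\xi\I_\xi\varphi(x)+\I_\nu\varphi(x)\leq C|\log t|-\tfrac c2\,t^{-s/2},
\]
which is at most $-1$ for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By scaling and homogeneity, we may assume that the exterior balls have radius $1$ and that $|f|\leq1$. Let $d(x)={\rm dist}(x,\R^N\setminus\Omega)$.

We use the following comparison. Let $b\geq0$ be continuous, and smooth in $\Omega$. Then $u-b$ cannot have a positive global maximum at a point where $\I b\leq-2$, because such a point lies in $\Omega$, and $b$ plus a constant would be a test function there. The same applies to $-u$.

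Taking $b=2c_s^{-1}(R^2-|x|^2)_+^s$ with $\Omega\subset B_R$, and using \eqref{torsion}, we get $\|u\|\leq C$.

Given $x\in\Omega$, let $B_1(z)$ be an exterior ball touching $\partial\Omega$ at a point nearest to $x$. Take $b=\Lambda\varphi(\cdot-z)$ with $\Lambda=\max\{2,2\mu^{-s}\|u\|\}$. A positive maximum of $\pm u-b$ would be attained where $0<D(\cdot-z)<\mu$, and Lemma \ref{barrier} excludes this. Since $D(x-z)\leq d(x)$, we obtain
\begin{equation}\label{decay}
|u|\leq Cd^s\quad\text{in }\R^N.
\end{equation}

Now let $x\in\Omega$ and $r=d(x)/2$. The function $\tilde u(y)=r^{-s}u(x+ry)$ satisfies $|\tilde u(y)|\leq C(1+|y|)^s$ in $\R^N$ and $|\I\tilde u|\leq r^s\leq C$ in $B_2$. The proof of Theorem \ref{th1} used only a two-sided bound for $\I u$. After a cut-off, it gives with $\beta=s$
\[
|u(x)-u(y)|\leq C|x-y|^s\qquad\text{if }|x-y|\leq d(x)/4 .
\]
If $|x-y|>d(x)/4$, then $d(y)\leq5|x-y|$, and the same inequality follows from \eqref{decay}.

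Finally, \eqref{torsion} shows that the exponent $s$ is optimal.
\end{proof}

\section{Application: Liouville property}

\begin{proof}[Proof of Theorem \ref{th4}]
Fix $\beta'\in(\beta,2s)$. For $R\geq1$ the function $u_R(x)=R^{-\beta}u(Rx)$ solves $\I u_R=0$, and $|u_R(x)|\leq C(1+|x|)^\beta$ with $C$ independent of $R$. Multiply $u_R$ by a cut-off function equal to $1$ in $B_2$, and apply Proposition \ref{second} with exponent $\beta'$. Returning to $u$, we find
\[
|\delta(u,x,h)|\leq CR^{\beta-\beta'}|h|^{\beta'}\qquad\text{for }|x|,|h|<R/2 .
\]
Letting $R\to\infty$, we see that all second differences of $u$ vanish. Hence $u$ is affine.
\end{proof}

\end{document}
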